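\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Be}{\operatorname{Beta}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{A finite-sample Wilks theorem for graphical Gaussian models with symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the chi-square limit of the deviance in a graphical Gaussian model holds as a two-sided inequality in finite samples. With $p$ variables and $n>10(p+2)$ observations, multiplying the deviance by $1-10(p+2)/n$ makes the chi-square test conservative at every level. This holds for every graph, decomposable or not, every coloring of the concentration matrix and every parameter value. For hypotheses on the mean which satisfy Kruskal's invariance condition we obtain a corresponding inequality with a correction of order $p^{3/2}/n$. Both orders are optimal. For decomposable graphs with an arbitrary permutation symmetry we also find the exact distribution of the likelihood ratio for symmetry of the mean.
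\end{abstract}

\section{Introduction}

Likelihood ratio tests are the usual means of assessing a graphical Gaussian model [Dempster (1972), Lauritzen (1996)], also when its conditional independence relations are supplemented by symmetry restrictions [H{\o}jsgaard and Lauritzen (2008), Hylleberg, Jensen and {\O}rnb{\o}l (1993), Madsen (2000)]. Their significance is mostly judged by the chi-square limit of Wilks (1938). For a general graph the test statistic has no closed form, and its null distribution may depend on the unknown concentration matrix.

Gehrmann and Lauritzen (2012) determined the equality constraints on the mean of a colored graphical model under which maximum likelihood reduces to least squares. They tested such constraints asymptotically and asked for the exact distributions of the test statistics, in particular when the mean shares the permutation symmetry of the model. Here we study the finite-sample distributions of these statistics and of the deviance, which compares the whole model with the saturated one.

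For decomposable graphs without coloring much is known. The likelihood ratio is then a product of powers of independent beta variables [Lauritzen (1996), Chapter 5]. Porteous (1989) showed in this case that the test statistic is stochastically larger than its limit, and that a simple rescaling gives a conservative test. For other graphs Eriksen (1996) gave beta approximations. Anastasiou and Reinert (2020) bounded the error in Wilks's theorem for general parametric models, at the rate $n^{-1/2}$ for smooth test functions and with constants depending on the model. He et al.\ (2021) found how fast the dimension may grow for several classical hypotheses with explicit likelihood ratios. The chi-square approximation can also be avoided, by directional tests [Di Caterina, Reid and Sartori (2025)] or by conditional simulation [Lin et al.\ (2023)]. As far as we know, no inequality of the kind found by Porteous has been available for general graphs or colorings.

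Our main result is such an inequality. Let $D$ be the deviance, on $f$ degrees of freedom, of any graphical Gaussian model with $p$ variables. Linear restrictions on the concentration matrix are allowed, and so are restrictions on the mean of the kind mentioned above. Then for all $n>p$, all $x>0$ and all parameter values,
\begin{equation}\label{eq:intro}
\Pr\Bigl\{\chi^2_f>\Bigl(1+\frac{40(p+2)}n\Bigr)x\Bigr\}\le \Pr(D>x)\le
\Pr\Bigl\{\chi^2_f>\Bigl(1-\frac{10(p+2)}n\Bigr)x\Bigr\}.
\end{equation}
No assumption is made on sparsity or on the eigenvalues of the covariance matrix. It follows that Wilks's theorem holds uniformly over all these models as soon as $p\sqrt f/n\to0$. The proof reduces \eqref{eq:intro} to a bound on the growth of the volume enclosed by the level sets of the determinant on an affine space of matrices. Convexity alone leads to an upper bound with $2f$ degrees of freedom; compare Fradelizi, Madiman and Wang (2016). To reach $f$ we integrate by parts, as in Stein's method, using a metric in which the gradient of the log-determinant is linear.

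The same method gives the analogue of \eqref{eq:intro} for tests of the mean within a colored model. The correction is then of order $p^{3/2}/n$, and we show that this order can be necessary even for testing the equality of two means. We also obtain an explicit null distribution for the test of symmetry of the mean whenever the graph is decomposable, whatever the group. For the model for \emph{Frets's heads}, the leading example of Gehrmann and Lauritzen (2012), we show that the null distribution depends on the concentration matrix. Thus bounds cannot in general be replaced by a parameter-free exact distribution.

\section{Preliminaries and notation}

\subsection{Models}
Let $Y^1,\dots,Y^n$ be independent with distribution $\mathcal N_p(\mu,K^{-1})$ on $\R^V$, where $p=|V|\ge2$ and $n>p$. Throughout we write
\[
P=p+2,\qquad a=(n-P)/2 .
\]

\begin{definition}
Let $L$ be a linear space of symmetric $V\times V$ matrices which contains a positive definite matrix. Let $\Omega\subseteq\R^V$ be a linear space with
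\begin{equation}\label{eq:kruskal}
K\Omega\subseteq\Omega\qquad\forall K\in L.
\end{equation}
The \emph{linear model} $(L,\Omega)$ assumes that $\mu\in\Omega$ and that $K\in L$ is positive definite.
\end{definition}

Condition \eqref{eq:kruskal} is that of Kruskal (1968), and it always holds for $\Omega=\R^V$ and $\Omega=\{0\}$. In the graphical Gaussian model of a graph $G=(V,E)$, the space $L$ consists of the matrices with zeros at the missing edges. An \emph{RCON model} further requires equal entries within the classes of a vertex coloring $\mathcal V$ and an edge coloring $\mathcal E$. It is an \emph{RCOP model} if the classes are the orbits of a group $\Gamma$ of automorphisms of $G$ [H{\o}jsgaard and Lauritzen (2008)].

For a partition $\mathcal M$ of $V$, let $\Omega(\mathcal M)$ be the space of vectors which are constant on its sets. Gehrmann and Lauritzen (2012) showed that in an RCON model $\Omega(\mathcal M)$ satisfies \eqref{eq:kruskal} if and only if $\mathcal M$ is finer than $\mathcal V$ and equitable for each edge color class. In an RCOP model this is true of $\mathcal M=\mathcal V$.

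\subsection{Likelihood ratio order}
For random variables with positive densities on $(0,\infty)$ we write $X\le_{\rm lr}X'$ if the density of $X'$ divided by that of $X$ is nondecreasing. This implies $\Pr(X>x)\le\Pr(X'>x)$ for all $x$. If $X$ has density $g$ and $c>0$, then $cX\le_{\rm lr}\chi^2_f$ means that
\[
g(x)\big/\bigl(x^{f/2-1}e^{-cx/2}\bigr)
\]
is nonincreasing, and $\chi^2_f\le_{\rm lr}cX$ means that it is nondecreasing. Both properties are preserved under mixtures of $g$. It therefore suffices to prove them conditionally on another variable.

\subsection{Further notation}
We write $\preceq$ for the positive semidefinite order. Unless otherwise stated, orthogonality and volume in spaces of symmetric matrices refer to the inner product $\tr(EF)$, with norm $\|\cdot\|$. The orthogonal projection onto $L$ is $\Pi$. A scalar function is applied to a symmetric matrix through its eigenvalues, and $\partial_E$ is the derivative in the direction $E$.

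\section{Likelihood ratios and conditional distributions}\label{sec:cond}

Let $\bar y$ be the sample mean and $C=n^{-1}\sum_i(y^i-\bar y)(y^i-\bar y)^T$. We use the familiar device of adjoining a constant variable, with index $0$, and put
\[
Z=\begin{pmatrix}1&\bar y^T\\ \bar y&C+\bar y\bar y^T\end{pmatrix},\qquad
\tilde K=\begin{pmatrix}1+\mu^TK\mu&-\mu^TK\\-K\mu&K\end{pmatrix}.
\]
Then $\det Z=\det C$, and up to a constant the log-likelihood is $(n/2)\{\log\det\tilde K-\tr(\tilde KZ)\}$. By the normal and Wishart densities of $\bar y$ and $C$, the density of $Z$ on the positive definite matrices with $Z_{00}=1$ is proportional to
\begin{equation}\label{eq:density}
(\det Z)^a\exp\{-n\tr(\tilde KZ)/2\}.
\end{equation}

Let $\tilde L$ be the space of symmetric matrices with arbitrary $00$-entry, off-diagonal block in $\Omega$ and lower right block in $L$. By \eqref{eq:kruskal}, $(\mu,K)$ belongs to the model if and only if $\tilde K\in\tilde L$. The \emph{deviance} $D$ is $-2\log{\rm LR}$ for the model against unrestricted $\mu$ and $K$. Its number of degrees of freedom is
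\[
f=\dim\tilde L^\perp=p(p+3)/2-\dim L-\dim\Omega .
\]

We call the positive definite part of $Z+\tilde L^\perp$ the \emph{fiber} of $Z$. It is the set of values of $Z$ which share the same sufficient statistic. It is bounded, because $\tilde L$ contains a positive definite matrix. Hence the determinant has a unique maximizer $\hat Z$ on the fiber, characterized by $\hat Z^{-1}\in\tilde L$.

\begin{proposition}\label{prop:cond}
Let $S=\hat Z^{-1/2}Z\hat Z^{-1/2}$ and $M=\hat Z^{-1/2}\tilde L^\perp\hat Z^{-1/2}$. Then all matrices in $M$ have trace zero, and $D=-n\log\det S$. Under the model, and conditionally on the fiber, $S$ has density proportional to $(\det S)^a$ on the positive definite part of $I+M$.
\end{proposition}

\begin{proof}
The traces vanish because $\hat Z^{-1}\in\tilde L$. For $\tilde K\in\tilde L$ we have $\tr(\tilde KZ)=\tr(\tilde K\hat Z)$, so the log-likelihood is maximized over $\tilde L$ at $\hat Z^{-1}$. As $\hat Z_{00}=1$, this matrix corresponds to a pair $(\hat\mu,\hat K)$ in the model. The maximum is $-(n/2)\log\det\hat Z$ plus a constant, which gives the formula for $D$. Finally, the exponential factor in \eqref{eq:density} is constant on each fiber.
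\end{proof}

\section{Level sets of the determinant}\label{sec:level}

In this section $P\ge4$, and $M$ is any space of symmetric $(P-1)\times(P-1)$ matrices with trace zero, of dimension $m\ge1$. Let $\mathcal B$ be the positive definite part of $I+M$. For $S\in\mathcal B$ with eigenvalues $\lambda_j$ we put
\[
A=S-I,\qquad \varphi(S)=-\log\det S=\sum_j(\lambda_j-1-\log\lambda_j),\qquad R=\rho(S),
\]
where $\rho(\lambda)=(\lambda-1)^2/\lambda$. We shall use the elementary inequalities
\begin{equation}\label{eq:elem}
\lambda-1-\log\lambda\le\rho(\lambda),\qquad \max(\lambda,1/\lambda)\le\tfrac43\{1+\rho(\lambda)\}.
\end{equation}

\subsection{Averages over level sets}
The function $\varphi$ is smooth and strictly convex on $\mathcal B$. It tends to infinity at the boundary, and its only critical point is $I$. Let $\Phi(t)$ be the volume of $\{\varphi\le t\}$ and let $v=\Phi'$, which is smooth and positive for $t>0$. If $\varphi$ were quadratic, $v$ would be proportional to $t^{m/2-1}$. Our aim is to bound the discrepancy
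\[
\Delta(t)=\frac{v'(t)}{v(t)}-\frac{m/2-1}{t}.
\]

For continuous $F$ on $\mathcal B$, define its average $\av F=\av F(t)$ over the level set $\{\varphi=t\}$ by $\int_{\varphi\le t}F=\int_0^tv\av F$. For a smooth vector field $X\colon\mathcal B\to M$, the divergence theorem reads
\begin{equation}\label{eq:stein}
v(t)\av{\partial_X\varphi}(t)=\int_0^tv\av{\dv X}.
\end{equation}
The field $X=A$ has $\partial_A\varphi=\tr R$ and divergence $m$. Thus $J=\av{\tr R}$ satisfies
\begin{equation}\label{eq:J}
J=m\Phi/v .
\end{equation}
We also write $\delta=PJ/m$. Clearly $J(t)\to0$ as $t\to0$, and $J(t)\ge t$ by \eqref{eq:elem}. The following bounds will be sufficient for large $t$.

\begin{proposition}\label{prop:crude}
The function $J$ is increasing, and
\[
-\frac43-\frac{(7/3-m)_+}{t}\le\frac{v'}{v}\le\frac{m-1}{J}.
\]
\end{proposition}

\begin{proof}
By the Brunn--Minkowski inequality $\Phi^{1/m}$ is concave. With \eqref{eq:J} this gives the upper bound, and hence $J'=m-Jv'/v\ge1$. The field $X=A/\tr R$ has $\partial_X\varphi=1$, so the divergence theorem between two level sets gives
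\[
\frac{v'}v=\av{\dv X}=\Bigl\langle\frac{m-1}{\tr R}-\frac{\tr(RS^{-1})}{(\tr R)^2}\Bigr\rangle .
\]
By \eqref{eq:elem}, $\tr(RS^{-1})\le\frac43(1+\tr R)\tr R$ and $\tr R\ge t$. The lower bound follows.
\end{proof}

\subsection{A family of vector fields}
At the point $S$ we equip the symmetric matrices with the inner product
\[
(E,F)_S=\tr(ES^{-1}F)
\]
and the corresponding norm $\|\cdot\|_S$. The reason for this choice is that
\[
\partial_E\varphi=\tr\{(I-S^{-1})E\}=(A,E)_S\qquad\forall E\in M.
\]
Since $A$ itself lies in $M$, it is the gradient of $\varphi$, whatever the space $M$ may be.

Let $e_1,\dots,e_m$ be a basis of $M$ which is orthonormal for $(\cdot,\cdot)_S$, and put $Q=\sum_ie_iS^{-1}e_i$. This matrix does not depend on the choice of basis. It is positive semidefinite with trace $m$. We denote its value at $S=I$ by $Q_0$.

\begin{proposition}\label{prop:field}
Let $\Xi$ be a smooth function on $\mathcal B$ with values in the symmetric matrices. Define the field $X=X_\Xi\in M$ by $(X,E)_S=\tr(\Xi E)$ for all $E\in M$. Then
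\[
\partial_X\varphi=\tr(\Xi A),\qquad \|X\|_S^2\le\tr(\Xi S\Xi),\qquad
\dv X=\sum_i\tr(e_i\,\partial_{e_i}\Xi)+(X,Q)_S .
\]
Moreover $Q_0\preceq(P/2)I$, and
\begin{equation}\label{eq:Q}
\|Q\|_S^2\le\tfrac43P(m+P\tr R),\qquad \tr(Q_0SQ_0)\le\tfrac23P(m+P\tr R).
\end{equation}
\end{proposition}

\begin{proof}
Taking $E=A$ gives the first statement. Taking $E=X$ gives $\|X\|_S^2=\tr(\Xi X)\le\{\tr(\Xi S\Xi)\}^{1/2}\|X\|_S$, which is the second. Differentiating the defining equation in the direction $F\in M$, with $E$ fixed, we obtain
\[
(\partial_FX,E)_S=\tr(E\,\partial_F\Xi)+\tr(XS^{-1}FS^{-1}E).
\]
Putting $E=F=e_i$ and summing gives the divergence.

Extend $e_1,\dots,e_m$ to an orthonormal basis of all symmetric matrices. This can only increase the sum defining $Q$. In coordinates where $S$ is diagonal, one orthonormal basis of all symmetric matrices is
\begin{equation}\label{eq:basis}
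\lambda_j^{1/2}E^{jj},\qquad (\lambda_j^{-1}+\lambda_k^{-1})^{-1/2}(E^{jk}+E^{kj})\quad(j<k),
\end{equation}
where the $E^{jk}$ are the matrix units. For this basis the sum is diagonal, with entries $1+\sum_{k\ne j}\lambda_j/(\lambda_j+\lambda_k)$. Hence $Q\preceq PI$ and $Q_0\preceq(P/2)I$. By \eqref{eq:elem},
\[
\|Q\|_S^2\le P\tr(QS^{-1})\le\tfrac43P\tr\{Q(I+R)\}\le\tfrac43P(m+P\tr R).
\]
The bound for $Q_0$ follows in the same way from $\tr(Q_0SQ_0)\le(P/2)\tr(Q_0S)$.
\end{proof}

\subsection{Two matrix functions}
We shall apply Proposition~\ref{prop:field} with $\Xi$ equal to $Q_0$, $\xi(S)$ and $\eta(S)$, where
\[
\xi(\lambda)=1+\frac1\lambda-\frac{2\log\lambda}{\lambda-1},\qquad
\eta(\lambda)=\frac{(\lambda-1)^3}{\lambda(1+\lambda)^2}.
\]
The function $\xi$ is chosen so that
\begin{equation}\label{eq:xi}
\tr\{\xi(S)A\}=2\varphi-\tr R .
\end{equation}
The function $\eta$ serves to control the fourth-order quantity $\zeta(\lambda)=(\lambda-1)\eta(\lambda)=\rho^2/(\rho+4)$. The logarithmic mean of $1$ and $\lambda$ lies between their harmonic and arithmetic means, so $0\le\xi\le(\lambda-1)^2/\{\lambda(1+\lambda)\}$. Consequently
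\begin{equation}\label{eq:zeta}
\lambda\xi^2\le\zeta,\qquad\text{and clearly also}\qquad\lambda\eta^2\le\zeta .
\end{equation}
For a smooth scalar function $F$, write $\mathcal D F=\sum_i\tr\{e_i\,\partial_{e_i}F(S)\}$.

\begin{proposition}\label{prop:kernel}
At every point of $\mathcal B$ it holds that $\mathcal D\eta\le P\tr R$ and
\[
-2P\tr R\le\mathcal D\xi-\tfrac23\tr(Q_0A)\le\tfrac13P\tr R .
\]
\end{proposition}

\begin{proof}
We use coordinates where $S$ is diagonal. Let $H_{jk}=2\lambda_j\lambda_k/(\lambda_j+\lambda_k)$ and $w_{jk}=\sum_i(e_i)_{jk}^2/H_{jk}$. Since $\|E\|_S^2=\sum_{j,k}E_{jk}^2/H_{jk}$, the weights $w_{jk}$ sum to $m$. Bessel's inequality for the unit vectors \eqref{eq:basis} gives $w_{jj}\le1$, and $w_{jk}\le1/2$ for $j\neq k$. The row sums of $w$ are thus at most $P/2$, and
\begin{equation}\label{eq:rows}
\sum_{j,k}w_{jk}\{\rho(\lambda_j)+\rho(\lambda_k)\}\le P\tr R .
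\end{equation}
The $jk$-entry of $\partial_EF(S)$ is $F[\lambda_j,\lambda_k]E_{jk}$, where $F[\cdot,\cdot]$ is the divided difference [Bhatia (1997), Theorem V.3.3]. Hence
\[
\mathcal DF=\sum_{j,k}w_{jk}H_{jk}F[\lambda_j,\lambda_k].
\]
Consider two eigenvalues $\lambda=1+x$ and $\lambda'=1+x'$, with harmonic mean $H$ and arithmetic mean $\bar\lambda$. We mark functions of $\lambda'$ by a prime.

Let $\tau=(\lambda-1)/(\lambda+1)$. From $\eta=1-1/\lambda-4/(1+\lambda)+8/(1+\lambda)^2$ one finds
\[
H\eta[\lambda,\lambda']=\{\tau^2(1+\tau')+\tau'^2(1+\tau)+\tau\tau'\}/\bar\lambda .
\]
Now $\tau^2=\rho\lambda/(1+\lambda)^2$, so
\[
\frac{\tau^2(1+\tau')}{\bar\lambda}=\frac{4\tau^2\lambda'}{(1+\lambda')(\lambda+\lambda')}\le\frac{\tau^2}{\sqrt\lambda}\le\frac\rho2,\qquad
\frac{|\tau\tau'|}{\bar\lambda}\le\sqrt{\rho\rho'}\le\frac{\rho+\rho'}2 .
\]
Thus $H\eta[\lambda,\lambda']\le\rho+\rho'$, and the first claim follows from \eqref{eq:rows}.

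Next put $b=1+sx$ and $b'=1+sx'$ for $0\le s\le1$. Then $\xi(\lambda)=1+1/\lambda-2\int_0^1ds/b$, and
\[
H\xi[\lambda,\lambda']=\frac2{\bar\lambda}\int_0^1s\,\frac{\lambda\lambda'-bb'}{bb'}\,ds .
\]
We have $\lambda\lambda'-bb'=(1-s)\{xb'+x'b+(1-s)xx'\}$ and $H-1=(x+x'+2xx')/(2\bar\lambda)$. Using $x/b=x-sx^2/b$, we obtain
\begin{align*}
H\xi[\lambda,\lambda']-\tfrac23(H-1)={}&-\frac2{\bar\lambda}\int_0^1s^2(1-s)\Bigl(\frac{x^2}b+\frac{x'^2}{b'}\Bigr)ds\\
&+\frac{xx'}{\bar\lambda}\Bigl\{2\int_0^1\frac{s(1-s)^2}{bb'}\,ds-\frac23\Bigr\}.
\end{align*}
As $b,b'\ge1-s$ and $x^2/\bar\lambda\le2\rho$, the first term lies between $-\frac43(\rho+\rho')$ and $0$. The expression in braces lies in $[-\frac23,\frac13]$, and $|xx'|/\bar\lambda\le(\rho+\rho')/2$. By \eqref{eq:rows},
\begin{equation}\label{eq:step}
-\tfrac53P\tr R\le\mathcal D\xi-\tfrac23\sum_{j,k}w_{jk}(H_{jk}-1)\le\tfrac13P\tr R .
\end{equation}

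It remains to evaluate the sum. Let $E_1,\dots,E_m$ be a basis of $M$ which is orthonormal for the trace inner product, and let $\mathsf G$ be its Gram matrix for $(\cdot,\cdot)_S$. Then $\sum w_{jk}H_{jk}=\sum_i\|e_i\|^2=\tr\mathsf G^{-1}$. The matrix $\mathsf G$ represents the compression to $M$ of entrywise division by $H_{jk}$. For a positive operator, the inverse of a compression is at most the compression of the inverse. Since $H_{jk}\le(\lambda_j+\lambda_k)/2$, this gives
\[
\tr\mathsf G^{-1}\le\sum_{i,j,k}(E_i)_{jk}^2H_{jk}\le\tr(Q_0S).
\]
On the other hand $\tr\mathsf G^{-1}\ge2m-\tr\mathsf G=\tr\{Q_0(2I-S^{-1})\}=\tr\{Q_0(S-R)\}$. Therefore
\[
-\tfrac12P\tr R\le\sum_{j,k}w_{jk}(H_{jk}-1)-\tr(Q_0A)\le0,
\]
and together with \eqref{eq:step} this proves the second claim.
\end{proof}

\subsection{Growth of the volume}
Two terms in the divergence of $X_{\xi(S)}$ remain to be bounded, namely $\tr(Q_0A)$ and $(X,Q)_S$. We bound their averages over level sets, each by one more integration by parts.

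\begin{proposition}\label{prop:fine}
For all $t>0$,
\[
-\{2+\tfrac{11}4(1+\delta)\}PJ\le2t\Delta\le\{\tfrac13+\tfrac{11}4(1+\delta)\}PJ .
\]
\end{proposition}

\begin{proof}
First take $\Xi=Q_0$, so that $\dv X=(X,Q)_S$. By \eqref{eq:Q}, $|\av{\dv X}|\le\sqrt{8/9}\,Pm(1+\delta)$. Since $\delta$ is increasing, \eqref{eq:stein} and \eqref{eq:J} give
\begin{equation}\label{eq:linear}
|\av{\tr(Q_0A)}|\le\sqrt{8/9}\,PJ(1+\delta).
\end{equation}

Next take $\Xi=\eta(S)$. Then $\partial_X\varphi=\tr\zeta(S)$, and by \eqref{eq:zeta} and Proposition~\ref{prop:kernel},
\begin{equation}\label{eq:diveta}
\dv X\le P\tr R+\|Q\|_S\{\tr\zeta(S)\}^{1/2}.
\end{equation}
Let $N=v\av{\tr\zeta(S)}/\Phi=m\av{\tr\zeta(S)}/J$, which is at most $m$ because $\zeta\le\rho$. By \eqref{eq:Q} and the Cauchy--Schwarz inequality,
\[
\av{\dv X}\le PJ+\{\tfrac43PJ(1+\delta)N\}^{1/2}\le\tfrac53PJ(1+\delta)+\tfrac12N .
\]
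By \eqref{eq:stein}, $N(t)$ is a weighted average of $\av{\dv X}$ over $(0,t]$. Taking suprema over $(0,t]$ and using that $J$ is increasing, we find $N\le\frac{10}3PJ(1+\delta)$.

Finally take $\Xi=\xi(S)$. By \eqref{eq:Q} and \eqref{eq:zeta},
\begin{equation}\label{eq:quartic}
|\av{(X,Q)_S}|\le\{\tfrac43PJ(1+\delta)N\}^{1/2}\le\sqrt{40/9}\,PJ(1+\delta).
\end{equation}
By \eqref{eq:stein} and \eqref{eq:xi},
\begin{equation}\label{eq:2t}
2tv-m\Phi=v\,(2t-J)=\int_0^tv\av{\dv X},
\end{equation}
and differentiation gives $2t\Delta=\av{\dv X}=\av{\mathcal D\xi}+\av{(X,Q)_S}$. The result now follows from Proposition~\ref{prop:kernel}, \eqref{eq:linear} and \eqref{eq:quartic}, because $\frac23\sqrt{8/9}+\sqrt{40/9}<\frac{11}4$.
\end{proof}

Propositions~\ref{prop:crude} and~\ref{prop:fine} together give a bound which involves neither $m$ nor $t$.

\begin{theorem}\label{thm:volume}
For all $t>0$ it holds that $-41P/2\le\Delta(t)\le9P/2$.
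\end{theorem}

\begin{proof}
We first note that
\begin{equation}\label{eq:small}
J\le16t/7\qquad\text{if }t\le1/27 .
\end{equation}
Indeed, all eigenvalues then exceed $3/4$, as $\log(4/3)-1/4>1/27$. For $\lambda\ge1$ we have $2(\lambda-1-\log\lambda)\ge\rho$, because $\xi\ge0$. For $\lambda=1-y$ with $0\le y\le1/4$ we have $2(\lambda-1-\log\lambda)\ge y^2(1+2y/3)\ge7\rho/8$.

If $t<m/(9P)$ and $J\le16t/7$, then $\delta\le16/63$, and Proposition~\ref{prop:fine} gives
\begin{equation}\label{eq:middle}
-7P\le\Delta\le9P/2 .
\end{equation}

For the upper bound two cases remain. If $t\ge m/(9P)$, then Proposition~\ref{prop:crude} and $J\ge t$ give $\Delta\le m/(2t)\le9P/2$. If $t<m/(9P)$ and $J>16t/7$, then $t>1/27$ by \eqref{eq:small}, which forces $m\ge2$. Proposition~\ref{prop:crude} now gives
\[
\Delta\le\frac{m-1}J-\frac{m-2}{2t}\le\frac1J<12<\frac{9P}2 .
\]

For the lower bound suppose first that $m=1$. If $t<1/(9P)$, then \eqref{eq:small} and \eqref{eq:middle} apply. Otherwise Proposition~\ref{prop:crude} gives $\Delta\ge-4/3-5/(6t)\ge-8P$.

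Now let $m\ge2$. If $\delta(t)\le1/10$, Proposition~\ref{prop:fine} gives $2s\Delta(s)\ge-\frac{201}{40}PJ(t)$ for all $s\le t$. By \eqref{eq:2t} and \eqref{eq:J},
\begin{equation}\label{eq:boot}
2t\ge J\bigl(1-\tfrac{201}{40}\delta\bigr)\ge\tfrac{199}{400}J,
\end{equation}
so that $\Delta\ge-11P$. If $\delta(t)>1/10$, we apply \eqref{eq:boot} at the smaller level where $\delta=1/10$ and find $m/(2t)\le4000P/199$. Proposition~\ref{prop:crude} then gives $\Delta\ge-4/3-m/(2t)\ge-41P/2$, since $P\ge4$.
\end{proof}

For hypotheses on the mean we need one further consequence of \eqref{eq:diveta}.

\begin{proposition}\label{prop:bias}
Let $S$ have density proportional to $(\det S)^a$ on $\mathcal B$, where $a\ge4(P+\sqrt{Pm})$. Then $a\|\Ex S^{-1}-I\|\le5\sqrt{Pm}$.
\end{proposition}

\begin{proof}
We multiply \eqref{eq:stein} by $ae^{-at}$ and integrate over $t>0$. The field $A$ gives $\Ex\tr R=m/a$, so that $\Ex\|Q\|_S^2\le2Pm$ by \eqref{eq:Q}. By \eqref{eq:diveta}, the finite number $\gamma=\Ex\tr\zeta(S)$ satisfies
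\[
a\gamma\le Pm/a+(2Pm\gamma)^{1/2}\le2Pm/a+a\gamma/2 .
\]
Hence $\gamma\le4Pm/a^2$. The constant fields show that $\Ex S^{-1}-I$ is orthogonal to $M$. As $\Ex R=(\Ex S^{-1}-I)+\Ex A$ with $\Ex A\in M$, we get $\|\Ex S^{-1}-I\|\le\Ex\|R\|$. Finally $\rho^2=\zeta\rho+4\zeta$ implies $\rho\le\zeta+2\sqrt\zeta$, so $\Ex\|R\|\le\gamma+2\sqrt\gamma\le5\sqrt{Pm}/a$.
\end{proof}

\section{Distribution of likelihood ratio statistics}

\subsection{The deviance}
Proposition~\ref{prop:cond} and Theorem~\ref{thm:volume} now yield the main result.

\begin{theorem}\label{thm:main}
Let $D$ be the deviance of a linear model $(L,\Omega)$, with $f\ge1$ degrees of freedom. For every distribution in the model and every $n>p$,
\[
\chi^2_f\le_{\rm lr}\Bigl(1+\frac{40P}n\Bigr)D,\qquad\text{and if $n>10P$,}\qquad
\Bigl(1-\frac{10P}n\Bigr)D\le_{\rm lr}\chi^2_f .
\]
Both statements also hold conditionally on the sufficient statistic.
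\end{theorem}

\begin{proof}
Given the fiber, $D$ has density $g(x)$ proportional to $v(x/n)e^{-ax/n}$, where $v$ belongs to a space $M$ of dimension $f$. Since $a=(n-P)/2$,
\[
\frac d{dx}\log\frac{g(x)}{x^{f/2-1}}=-\frac12+\frac{P/2+\Delta(x/n)}n .
\]
By Theorem~\ref{thm:volume} this lies between $-(1+40P/n)/2$ and $-(1-10P/n)/2$. This proves the conditional statements, and the others follow by mixing.
\end{proof}

In particular \eqref{eq:intro} holds, its upper bound being trivial for $n\le10P$.

\begin{corollary}\label{cor:kol}
Under the assumptions of Theorem~\ref{thm:main}, for every $n>p$,
\[
\sup_x|\Pr(D\le x)-\Pr(\chi^2_f\le x)|\le12P\sqrt f/n .
\]
\end{corollary}

\begin{proof}
We may assume $n>12P$. The two factors in \eqref{eq:intro} then have logarithms of absolute value at most $40P/n$. By Stirling's lower bound for the gamma function, the density of $\log\chi^2_f$ is at most $\{f/(4\pi)\}^{1/2}$. The product of these two numbers is less than $12P\sqrt f/n$.
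\end{proof}

Neither order can be improved. For the graph with a single missing edge and unrestricted mean, $e^{-D/n}$ has the $\Be\{(n-p)/2,1/2\}$ distribution. So no factor larger than $1-p/n$ gives a test which is conservative at all levels. For the hypothesis of sphericity $f$ is of order $p^2$, and the condition $p^2/n\to0$ supplied by Corollary~\ref{cor:kol} is the one shown to be necessary by He et al.\ (2021).

\subsection{Hypotheses on the mean in RCON models}
Let $(L,\Omega_0)$ and $(L,\Omega_1)$ be linear models with $\Omega_0\subset\Omega_1$ and $q=\dim\Omega_1-\dim\Omega_0\ge1$. Let $D_{01}$ be $-2\log{\rm LR}$ for the first against the second. Let $f_1$ be the number of degrees of freedom of the deviance of $(L,\Omega_1)$, and put
\[
\kappa=P+\sqrt{Pf_1}\le P+P^{3/2}/\sqrt2 .
\]

\begin{theorem}\label{thm:mean}
If $n>10\kappa$, then for every distribution in $(L,\Omega_0)$,
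\[
\Bigl(1-\frac{10\kappa}n\Bigr)D_{01}\le_{\rm lr}\chi^2_q\le_{\rm lr}\Bigl(1+\frac{10\kappa}n\Bigr)D_{01}.
\]
\end{theorem}

\begin{proof}
Let $U=\Omega_1\cap\Omega_0^\perp$. The spaces $\Omega_0$, $U$ and $\Omega_1^\perp$ are invariant under $L$. Hence $\Pi(yz^T+zy^T)=0$ whenever $y$ and $z$ lie in two different ones. Let $x_0$ and $x$ be the projections of $\bar y$ onto $\Omega_0$ and $U$, and put $T_0=\Pi(C+\bar y\bar y^T-x_0x_0^T)$. The pair $(x_0,T_0)$ is sufficient under the hypothesis, and we condition on it.

For $T\in L$, let $\mathcal F(T)$ be the fiber of the model $(L,\Omega_1)$ on which $\bar y\perp\Omega_1$ and $\Pi(C+\bar y\bar y^T)=T$. When it is nonempty, put
\[
g(T)=\int_{\mathcal F(T)}(\det Z)^a\,dZ,\qquad h(T)=\max_{\mathcal F(T)}\log\det Z .
\]
The maximizer $\hat Z$ has $\bar y=0$, because replacing $(\bar y,C)$ by $(0,C+\bar y\bar y^T)$ increases the determinant. Thus
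\begin{equation}\label{eq:h}
h(T)=\max_{\Pi C=T}\log\det C=\min_{K\in L}\{\tr(KT)-\log\det K\}-p,
\end{equation}
where $C$ and $K$ are positive definite. The function $h$ is smooth and concave. Its gradient is the minimizer $\hat K$, which is the lower right block of $\hat Z^{-1}$.

Subtract $x_0+x$ from $\bar y$, keeping $C$ fixed. This maps the observed fiber of $(L,\Omega_1)$ onto $\mathcal F\{T_0-\Pi(xx^T)\}$ and preserves determinants and volume. So by \eqref{eq:density} the conditional density of $x$ is proportional to $g\{T_0-\Pi(xx^T)\}$. The same reduction for $(L,\Omega_0)$ gives
\[
D_{01}=n\bigl[h(T_0)-h\{T_0-\Pi(xx^T)\}\bigr].
\]

Write $x=\sqrt s\,u$ with $u$ a unit vector, and condition on $u$ as well. Put $T_s=T_0-s\Pi(uu^T)$ and $\psi(s)=h(T_0)-h(T_s)$. Then $D_{01}=n\psi(s)$, and $s$ has density proportional to $s^{q/2-1}g(T_s)$ on the bounded interval where $\mathcal F(T_s)$ is nonempty. The function $\psi$ is convex, with $\psi'=u^T\hat Ku>0$. By \eqref{eq:h},
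\[
e^{h(T_s)}=\sup_{\Pi C=T_0}\,(1-su^TC^{-1}u)\det C .
\]
This is a supremum of affine functions of $s$, and it is positive exactly on that interval. Hence $e^{-\psi}$ is convex, and $\psi$ increases from $0$ to $\infty$. The two convexity properties give $0\le\psi''\le\psi'^2$ and $\psi\le s\psi'\le e^\psi-1$. The latter implies
\[
\frac1\psi-\frac12\le\frac1{s\psi'}\le\frac1\psi .
\]

The density $r$ of $\psi(s)$ is proportional to $s^{q/2-1}g(T_s)/\psi'$. Therefore
\begin{equation}\label{eq:ray}
\frac{d\log r}{d\psi}=\frac{q/2-1}{s\psi'}-\frac{\psi''}{\psi'^2}+\frac1{\psi'}\frac{d}{ds}\log g(T_s).
\end{equation}
Let $\tilde u$ be $u$ preceded by a zero. The affine hull of $\mathcal F(T_s)$ is that of $\mathcal F(T_0)$ shifted by $-s\tilde u\tilde u^T$. As $a>1$, we may differentiate under the integral sign, and the last term in \eqref{eq:ray} becomes
\[
-a\,\frac{\tilde u^T\Ex(Z^{-1})\tilde u}{\tilde u^T\hat Z^{-1}\tilde u}.
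\]
Here the expectation refers to the density proportional to $(\det Z)^a$ on $\mathcal F(T_s)$. With $S$ as in Proposition~\ref{prop:cond}, the ratio is a Rayleigh quotient of $\Ex S^{-1}$. Since $a>4\kappa$, Proposition~\ref{prop:bias} shows that the term differs from $-a$ by at most $5\sqrt{Pf_1}$; for $f_1=0$ it equals $-a$. Altogether,
\[
\Bigl|\frac{d\log r}{d\psi}-\frac{q/2-1}\psi+\frac n2\Bigr|\le\frac q4+1+\frac P2+5\sqrt{Pf_1}\le5\kappa .
\]
This proves the assertion conditionally on $(x_0,T_0,u)$, and mixing completes the proof.
\end{proof}

\subsection{Hypotheses on the mean in decomposable RCOP models}
Consider the RCOP model given by a decomposable graph $G$ and a group $\Gamma$. We test $\Omega_0=\Omega(\mathcal V)$, the space of $\Gamma$-invariant means, against $\Omega_1=\R^V$. The argument is a recursive factorization. For models with mean zero such factorizations go back to Andersson (1975) and Madsen (2000); see also K\"aufl (2012) for likelihood ratio tests in invariant graphical models. Elimination of whole color classes in decomposable RCOP models is used by Chojecki et al.\ (2026) to compute normalizing constants.

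The graph has a simplicial vertex, and all vertices in its orbit $O$ are simplicial. Adjacent simplicial vertices have the same closed neighborhood. Hence $O$ falls into connected components, say $r$ of them, which are permuted transitively by $\Gamma$, and each component together with its boundary is complete.

Choose a component $B$, with boundary $\partial B$ and stabilizer $\Gamma_B$. Decompose $\R^B$ into orthogonal subspaces $W_1,W_2,\dots$ which are irreducible under $\Gamma_B$. To $W_j$ we attach three integers:
\begin{itemize}
\item $\nu_j=r\dim W_j$;
\item $\ell_j$, the real dimension of the space of $\Gamma_B$-equivariant linear maps from $\R^{\partial B}\oplus W_1\oplus\dots\oplus W_{j-1}$ to $W_j$;
\item $\varepsilon_j$, which is $1$ if $\Gamma_B$ acts trivially on $W_j$ and $0$ otherwise.
\end{itemize}
Then delete $O$ and repeat with the remaining graph until no vertex is left. Below, $j$ runs over the subspaces from all stages, and a $\Be(\cdot,0)$ variable equals $1$.

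\begin{theorem}\label{thm:exact}
In a decomposable RCOP model with $\Gamma$-invariant mean and $n>p$,
\[
D_{01}=-n\sum_j\nu_j\log\beta_j,\qquad
\beta_j\sim\Be\Bigl(\frac{(n-1)\nu_j-\ell_j}2,\frac{\nu_j-\varepsilon_j}2\Bigr),
\]
where the $\beta_j$ are independent.
\end{theorem}

\begin{proof}
Let $O'=V\setminus O$. The concentration matrix of $Y_{O'}$ is $K_{O'O'}-K_{O'O}K_{OO}^{-1}K_{OO'}$. The subtracted matrix is $\Gamma$-invariant, and it is supported on the boundaries of the components, which are complete. So $Y_{O'}$ follows the RCOP model of the remaining graph, with parameters varying independently of those for $Y_O$ given $Y_{O'}$. The mean is invariant if and only if both the mean of $Y_{O'}$ and the intercept in the regression of $Y_O$ on $Y_{O'}$ are invariant.

Given $Y_{O'}$, the $r$ components are independent. Map each of them to $B$ by a fixed element of $\Gamma$. This gives $nr$ observations from a regression of $Y_B$ on $Y_{\partial B}$, with an arbitrary $\Gamma_B$-equivariant coefficient matrix and an arbitrary $\Gamma_B$-invariant error covariance. Under the alternative the $r$ intercepts are free. Under the hypothesis they are equal and fixed by $\Gamma_B$.

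Factorize further, regressing the $W_j$-coordinate on $Y_{\partial B}$ and the preceding coordinates. The coefficient is an arbitrary equivariant map, and the error covariance is a multiple of the identity by Schur's lemma. We obtain an ordinary linear model with $n\nu_j$ scalar responses and $\ell_j$ slopes. It has $\nu_j$ intercepts under the alternative and $\varepsilon_j$ under the hypothesis. Its design has full rank almost surely, since the centered observations span $\R^V$.

This model contributes $-n\nu_j\log\beta_j$ to $D_{01}$, where $\beta_j$ is the ratio of the two residual sums of squares. Given all variables which come earlier in the factorization, $\beta_j$ has the stated distribution. The earlier ratios are functions of these variables, so independence follows, and induction over the orbits completes the proof.
\end{proof}

\section{Examples}

Our first example is the model for the examination marks of $n=88$ students analyzed by Gehrmann and Lauritzen (2012). Its cliques are \{Mechanics, Vectors, Algebra\} and \{Statistics, Analysis, Algebra\}, and the group interchanges them in the order listed. Eliminating \{Mechanics, Statistics\}, \{Vectors, Analysis\} and \{Algebra\} in turn gives $(\nu_j,\ell_j,\varepsilon_j)=(2,2,1)$, $(2,1,1)$ and $(1,0,1)$. The product of independent $\Be(n-2,1/2)$ and $\Be(n-3/2,1/2)$ variables is $\Be(n-2,1)$. So by Theorem~\ref{thm:exact},
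\[
(1-2/n)D_{01}\sim\chi^2_2
\]
exactly. The reported value $D_{01}=11.9$ has exact significance probability $0.0030$, against $0.0026$ from the limit distribution.

The model for Frets's heads has the four-cycle $B_1,L_1,L_2,B_2$ as its graph, and the group interchanges the indices of the two sons. In terms of normalized sums and differences of the measurements on the sons, $K=K^+\oplus K^-$, and the only restriction on the two blocks is $k^+_{12}=k^-_{12}$. Symmetry of the mean says that the differences have mean zero.

Take $K^+=\theta I$ and $K^-=I$, and rescale the sums to unit variance. The data are now standard normal, and the restriction reads $\theta k^+_{12}=k^-_{12}$. It tends to $k^-_{12}=0$ as $\theta\to0$ and to $k^+_{12}=0$ as $\theta\to\infty$. For fixed data the minimum in \eqref{eq:h} is continuous in the space $L$. So in both limits $D_{01}$ tends in distribution to $-n\log(\beta_1\beta_2)$, with independent factors and $\beta_1\sim\Be\{(n-1)/2,1/2\}$. In the first limit $\beta_2$ has the same distribution as $\beta_1$, while in the second $\beta_2\sim\Be\{(n-2)/2,1/2\}$. Hence the null distribution depends on $K$ for every $n\ge5$, and decomposability cannot simply be dropped from Theorem~\ref{thm:exact}.

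Our last example shows that the order $p^{3/2}$ in Theorem~\ref{thm:mean} is attained by an RCON model with $q=1$. The graph is the disjoint union of a complete graph on $k\ge2$ vertices, an edge $\alpha\beta$ and $k$ further edges, so that $p=3k+2$. The vertices of the complete graph share a color with $\alpha$ and $\beta$, and the other $2k$ vertices share a second color. The $k+1$ isolated edges share a color, and each edge of the complete graph has its own. The hypothesis $\mu_\alpha=\mu_\beta$ satisfies \eqref{eq:kruskal}, and we test it against an unrestricted mean. Let the true concentrations be $1$ and $2$ for the two vertex colors, $c=1-k^{-1/2}$ for the isolated edges and $0$ for the other edges.

Transform the data by $K^{1/2}$. Let $u$ and $u'$ be the unit difference and sum vectors of $\alpha\beta$. Let $I_0$, $I_+$ and $I_-$ be the projections, each of rank $k$, onto the coordinates of the complete graph and onto the sums and differences of the $k$ further edges. The transformed space $L$ is spanned by the off-diagonal matrices on the complete graph together with
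\[
I_0+\sqrt k\,uu^T+\frac{u'u'^T}{1+c},\qquad
-\sqrt k\,uu^T+\frac{u'u'^T}{1+c}+\frac{I_+}{2+c}-\frac{I_-}{2-c},\qquad
\frac{I_+}{2+c}+\frac{I_-}{2-c}.
\]
The sum $Q_L$ of the squares of an orthonormal basis of $L$ is thus $(k-1)I_0/2$ plus a matrix of norm at most $3$.

Divide the three displayed matrices by $\sqrt k$ and let $k\to\infty$. The terms in $u'$ vanish. The coordinates in the orthonormal system $(I_0/\sqrt k,\,uu^T,\,I_+/\sqrt k,\,I_-/\sqrt k)$ tend to $(1,1,0,0)$, $(0,-1,\frac13,-1)$ and $(0,0,\frac13,1)$. These vectors span the orthogonal complement of $(-2,2,3,-1)$, and the projection onto it has $12$-entry $2/9$. Hence
\[
u^T\Pi(Q_L)u=\{1/9+o(1)\}k^{3/2}.
\]

Now fix $k$ and let $n\to\infty$. Under the alternative, the likelihood equation $\Pi(\hat K^{-1})=\Pi(C)$ gives
\[
\hat K=I-\Pi(C-I)+\Pi\bigl[\{\Pi(C-I)\}^2\bigr]+O(\|C-I\|^3).
\]
Since $\tr(\hat KC)=p$, we have $\|\hat K\|\le p\|C^{-1}\|$, and each moment of this bound stays bounded for large $n$. We may therefore take expectations, and find $n\Ex(\hat K-I)\to I+2\Pi(Q_L)$.

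Put $x=uu^T\bar y$ and $\omega=nx^T\hat Kx$, which is $u^T\hat Ku$ times an independent $\chi^2_1$ variable. Using $\hat K^{-1}+xx^T$ as a candidate for the maximum in \eqref{eq:h} gives $D_{01}\ge n\log(1+\omega/n)\ge\omega-\omega^2/(2n)$. Consequently
\[
\liminf_{n\to\infty}n(\Ex D_{01}-1)\ge2u^T\Pi(Q_L)u-\tfrac12=\{2/9+o(1)\}k^{3/2}.
\]
So a correction which is valid for all RCON models must be of order at least $p^{3/2}/n$.

\section{Discussion}

Theorem~\ref{thm:main} bounds the null distribution of the deviance in terms of $n$, $p$ and the degrees of freedom alone. The corrected test requires only the usual fit of the model. As the bound is the same for all graphs and colorings, the models not rejected at level $\alpha$ form a confidence set of level at least $1-\alpha$ in every sample of size $n>10P$. Theorems~\ref{thm:mean} and~\ref{thm:exact}, with the example of Frets's heads, address the question of Gehrmann and Lauritzen (2012). The null distribution is explicit for symmetry of the mean in every decomposable RCOP model. It need not be free of the parameter in other models, but it obeys uniform bounds in all RCON models.

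The numerical constants have not been optimized. The bounds are informative only when $n$ is a large multiple of $P$ or $\kappa$, which is not the case for the two classical data sets above. It would be useful to know the best constant in place of $10$ in Theorem~\ref{thm:main}. We have also not decided whether $40$ can be replaced by $0$, that is, whether the uncorrected test is always anticonservative, as Porteous (1989) found for decomposable graphs.

Two kinds of hypotheses are not covered. One is the comparison of two different spaces $L$ when neither is saturated. The other consists of curved exponential families, which can arise when \eqref{eq:kruskal} fails, or when partial correlations are restricted by a coloring which is not edge regular. In the curved case the conditional argument of Section~\ref{sec:cond} is no longer available.

\end{document}
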